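\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{notn}[thm]{Notation}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[The Pierce--Birkhoff problem]{The Pierce--Birkhoff problem for\\ continuous rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A continuous function $f:\RR^n\to\RR$ is {\it piecewise polynomial} if $\RR^n$ is a finite union of semialgebraic sets on each of which $f$ agrees with a polynomial. The easiest way to get one is to take finitely many polynomials $h_{ij}$ and set
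$$
f=\max_i\,\min_j\,h_{ij}.
$$
We call such an expression, always with finite index sets, a {\it max-min} of the $h_{ij}$. The Pierce--Birkhoff conjecture \cite{bp,hi} predicted that every piecewise polynomial function arises in this way. This is true for $n\leq 2$ \cite{mahe1}, but Lai, Lim and Ren recently showed that it is false in general \cite{llr}. It remains to find out how far beyond polynomials one has to go to get a true statement.

Delzell \cite{del} proved that, in every dimension, $f$ is a max-min of rational functions outside the zero set of some nonzero polynomial. His $h_{ij}$ may have poles, so the formula need not make sense everywhere. Between polynomials and arbitrary rational functions lie the {\it continuous rational functions}. These are the continuous functions on all of $\RR^n$ that equal a quotient of polynomials on a dense Zariski open set. They occur with every finite degree of smoothness. For example,
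$$
\frac{x^4}{x^2+y^2}
$$
has Lipschitz gradient on $\RR^2$ but is not of class $C^2$.

We answer the following three questions.

\begin{ques}\label{main.q}
Let $f$ be a piecewise polynomial function on $\RR^n$.
\begin{enumerate}
\item Is $f$ a max-min of continuous rational functions?
\item If so, how smooth can these be chosen?
\item What happens if $f$ is given only on a closed semialgebraic set, for instance on a singular variety?
\end{enumerate}
\end{ques}

The examples of Section 1 show what cannot be expected. The main result is Theorem \ref{main.thm} in Section 2: {\it for every $n$, every piecewise polynomial function on $\RR^n$ is a max-min of rational functions with locally Lipschitz gradient.} This is sharp, since by Example \ref{llr.exmp} functions of class $C^2$, rational or not, do not suffice. More generally, if $f$ is of class $C^r$, then the $h_{ij}$ can be chosen to have locally Lipschitz derivatives of order $r+1$.

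The proof rests on Proposition \ref{sep.prop}, which is established in Section 3. It separates two semialgebraic sets by rational functions of class $C^{m-1,1}$ that are as large as the $m$th power of the distance between the sets. Section 4 treats Question \ref{main.q}.3 by a different and shorter argument. It works on any closed semialgebraic set but gives only continuity.

We say nothing new about the original conjecture for $n=3,4$. We also do not know whether the smoothness in Theorem \ref{main.thm} is optimal when $r\geq 1$.

The local approach to the conjecture is due to Madden \cite{mad} and is developed further in \cite{lmss}. For $n=3$, Mah\'e \cite{mahe2} obtained a representation with a denominator that has only finitely many zeros. Polynomials suffice in all dimensions if the pieces are cut out by hyperplanes \cite{ll}. Continuous rational functions are studied in \cite{fhmm,kn}. A description of continuous piecewise rational functions by sums and quotients, in place of max-min, is given in \cite{bil}.

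\section{Examples}

The counterexample of \cite{llr} also puts a bound on the smoothness in Question~\ref{main.q}.2.

\begin{exmp}\label{llr.exmp}
View $\RR^{30}$ as the space of pairs $(X,Y)$ of symmetric $5\times 5$ matrices and set
$$
g:=\min_{i\neq j}\bigl((XY)_{ii}-4\,|(XY)_{ij}|\bigr).
$$
Let $f:=g$ where $g>0$ and $\det X>0$, and $f:=0$ elsewhere. The following are proved in \cite{llr}.
\begin{enumerate}
\item $f$ is piecewise polynomial and $f(tv)=t^2f(v)$ for $t>0$.
\item Given finitely many polynomials of degree $\leq 2$, there are points $v_+,v_-$ such that each of these polynomials has the same sign at $v_+$ as at $v_-$, while $f(v_+)>0$ and $f(v_-)=0$.
\end{enumerate}
We claim that $f$ is not a max-min of $C^2$ functions on any neighborhood of the origin.

Proof. The scaling argument of \cite{llr} applies, since it needs only second order Taylor expansions. Assume that $f=\max_i\min_jh_{ij}$ near $0$ and write
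$$
h_{ij}(v)=c_{ij}+\ell_{ij}(v)+Q_{ij}(v)+o(|v|^2)
$$
with $\ell_{ij}$ linear and $Q_{ij}$ quadratic. As $t\to0^+$, the quotient $h_{ij}(tv)/t^2$ has a limit in $[-\infty,\infty]$. Its sign is that of the first nonzero number among $c_{ij},\ell_{ij}(v),Q_{ij}(v)$, and it is $0$ if all three vanish. By (1), $f(v)$ is the max-min of these limits. Hence the signs of the $\ell_{ij}$ and $Q_{ij}$ determine the sign of $f$, contradicting (2). \qed
\end{exmp}

Delzell's theorem also applies to functions whose pieces are rational. In that generality the poles cannot be removed.

\begin{exmp}\label{pole.exmp}
Let $f(x):=1$ for $x\leq 1$ and $f(x):=1/x$ for $x\geq 1$. If $f$ were a max-min of continuous rational functions on $\RR$, one of them would agree with $1/x$ on an interval, hence on $\RR\setminus\{0\}$. This is impossible.
\end{exmp}

On a singular variety even Lipschitz functions are not enough.

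\begin{exmp}\label{sing.exmp}
Let $X\subset\RR^2$ be the union of the line $(y=0)$ and the parabola $(y=x^2)$. Set $f:=0$ on the line and $f:=x$ on the parabola. Then $f$ is continuous and $f(x,x^2)-f(x,0)=x$. So $f$ is not Lipschitz near the origin, and it is not a max-min of locally Lipschitz functions on $\RR^2$. It is, however, the restriction of the continuous rational function
$$
\frac{xy^2}{y^2+(y-x^2)^2}.
$$
\end{exmp}

\section{Max-min representations}

\begin{defn}
For $m\geq 2$, let $\cA_m$ be the ring of continuous rational functions on $\RR^n$ of class $C^{m-1,1}$. That is, they are of class $C^{m-1}$ and their derivatives of order $m-1$ are locally Lipschitz. Such functions are semialgebraic.

Throughout, a {\it sign} is one of $+,0,-$.
\end{defn}

\begin{thm}\label{main.thm}
Let $f$ be a function of class $C^r$ on $\RR^n$, where $r\geq 0$. Assume that $\RR^n$ is a finite union of semialgebraic sets $S_i$ and that $f=f_i$ on $S_i$, where either
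\begin{enumerate}
\item the $f_i$ are polynomials, or
\item $r=0$ and the $f_i$ are in $\cA_2$.
\end{enumerate}
Then $f$ is a max-min of elements of $\cA_{r+2}$.
\end{thm}

We derive this from the following separation result, whose proof is in Section 3.

\begin{prop}\label{sep.prop}
Let $A,B\subset\RR^n$ be nonempty semialgebraic sets and $m\geq 2$. There is a finite set $\cH\subset\cA_m$ such that for every $a\in A$ and $b\in B$, some $h\in\cH$ satisfies $h(a)\geq 0\geq h(b)$ and
$$
\dist(a,B)^m\leq |h(a)|\qtq{or}\dist(b,A)^m\leq |h(b)|.
$$
\end{prop}

We also use the elementary form of the two-point criterion of \cite{mad}.

\begin{lem}\label{two.lem}
Let $f$ be a function on a set $X$ and $\cG$ a finite set of functions on $X$. Assume that for all $a,b\in X$ there is an $h\in\cG$ with $h(a)\geq f(a)$ and $h(b)\leq f(b)$. Then $f$ is a max-min of elements of $\cG$.
\end{lem}

Proof. Set $\cG_a:=\{h\in\cG: h(a)\geq f(a)\}$. The function $\min_{h\in\cG_a}h$ is $\leq f$ everywhere and equals $f$ at $a$. Only finitely many different sets $\cG_a$ occur, and $f$ is the maximum of the corresponding minima. \qed

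\medskip

Proof of Theorem \ref{main.thm}. Set $m:=r+2$. We discard the $S_i$ with empty interior and replace each of the others by the closure of its interior. The new $S_i$ still cover $\RR^n$, and $\partial^\mu f=\partial^\mu f_i$ on $S_i$ for $|\mu|\leq r$. Therefore
$$
\partial^\mu(f_i-f_j)=0\qtq{on} S_i\cap S_j\qtq{for}|\mu|\leq r.
\eqno{(\ref{main.thm}.3)}
$$
Let $\cQ$ be the set of all $\partial^\mu(f_i-f_j)$ with $|\mu|=r$. In both cases $\cQ\subset\cA_m$, and $\cQ=-\cQ$. Divide $\RR^n$ into finitely many nonempty semialgebraic parts such that each part lies in some $S_i$ and every member of $\cQ$ has constant sign on each part.

Fix two parts $A\subset S_i$ and $B\subset S_j$. Let $U$ be the sum of those $u\in\cQ$ that are $\geq 0$ on $A$ and $\leq 0$ on $B$. Then $U\geq 0$ on $A$ and $U\leq 0$ on $B$. Furthermore, $|u|\leq|U|$ on $A\cup B$ for every $u\in\cQ$ that does not have the same nonzero sign on $A$ and on $B$.

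\medskip

{\it Claim.} There is a polynomial $\Lambda=C(1+|x|^2)^N$, with $C>0$, such that
$$
\begin{array}{ll}
|f_i-f_j|\leq\Lambda\cdot\bigl(|U|+\dist(\,\cdot\,,B)^m\bigr)&\mbox{on $A$, and}\\[2pt]
|f_i-f_j|\leq\Lambda\cdot\bigl(|U|+\dist(\,\cdot\,,A)^m\bigr)&\mbox{on $B$.}
\end{array}
$$

\medskip

Assuming this, take $\cH$ as in Proposition \ref{sep.prop}. Given $a\in A$ and $b\in B$, choose $h\in\cH$ accordingly and set $H:=\Lambda\cdot(U+h)$. Then $H(a)\geq 0\geq H(b)$, and $|f_i-f_j|\leq|H|$ holds at $a$ or at $b$. In the first case $f_j+H$, and in the second case $f_i+H$, is $\geq f$ at $a$ and $\leq f$ at $b$. These functions lie in $\cA_m$, and only finitely many of them occur as $A,B,a,b$ vary. So Lemma \ref{two.lem} gives the theorem.

By symmetry it is enough to prove the first inequality of the Claim. Take $a\in A$ and $b\in B$ with $D:=|a-b|\leq\dist(a,B)+1$. Then $D$ and $|b|$ are $O(1+|a|)$. Let $L$ be the least common Lipschitz constant of the gradients of the $u\in\cQ$ on the ball of radius $\max(|a|,|b|)$ about the origin. It is a nondecreasing semialgebraic function of the radius, so $L$ is bounded by a polynomial in $|a|$.

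Suppose that $u\in\cQ$ vanishes at a point $c$ of the segment $[a,b]$. If $u$ has the same nonzero sign at $a$ and at $b$, then its derivative along the segment vanishes at a point where $u$ is $0$ or has the opposite sign. This gives $|u(a)|\leq LD^2$. Otherwise $|u(a)|\leq|U(a)|$. On $[a,c]$, the function $u$ differs from its linear interpolation by at most $LD^2$. In all cases we get
$$
|u|\leq|U(a)|+2LD^2\qtq{on}[a,c].
\eqno{(\ref{main.thm}.4)}
$$

The segment $[a,b]$ is connected and is covered by the closed sets $S_l$. Hence there are distinct indices $i=i_0,i_1,\dots,i_s=j$ such that each $S_{i_{l-1}}\cap S_{i_l}$ contains a point $c_l\in[a,b]$. By (\ref{main.thm}.3), the derivatives of order $\leq r$ of $q_l:=f_{i_{l-1}}-f_{i_l}$ vanish at $c_l$. Taylor's formula at $c_l$ and (\ref{main.thm}.4) show that
$$
|q_l(a)|\leq(nD)^r\bigl(|U(a)|+2LD^2\bigr).
$$
Since $f_i-f_j=\sum_lq_l$, we obtain $|f_i(a)-f_j(a)|\leq\Lambda(a)\bigl(|U(a)|+D^m\bigr)$ for a suitable $\Lambda$ independent of $a$ and $b$. Finally let $D$ tend to $\dist(a,B)$. \qed

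\section{Separating semialgebraic sets}

Fix $m\geq 2$. We start with a way of turning a quotient $F/G$ into an element of $\cA_m$ without changing its sign. We multiply by a rational factor with values between $0$ and $1$, as is done for continuous extensions in \cite{kn}. The function $\delta$ below is the usual substitute for the distance to the complex zeros of $G$; see \cite[Sec.11.1]{hor}.

\begin{lem}\label{damp.lem}
Let $F,G$ be polynomials on $\RR^n$ with $G$ nonconstant. On the set $\Omega:=(G\neq 0)$ define
$$
\delta:=\Bigl(\max_{\mu\neq 0}\bigl|\partial^\mu G/G\bigr|^{1/|\mu|}\Bigr)^{-1}
\qtq{and}
\Psi:=1+\max_\mu\,\bigl|\partial^\mu F/G\bigr|\cdot\delta^{|\mu|-m}.
$$
Then there is an $h\in\cA_m$ such that $h=0$ outside $\Omega$ and $h=\theta\cdot F/G$ on $\Omega$, where $c\,\Psi^{-M}\leq\theta\leq 1$ for some constants $c,M>0$.
\end{lem}

Proof. Set $M:=2\cdot(\deg G)!$ and
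$$
w:=\sum_{0<|\mu|\leq\deg G}\Bigl(\frac{\partial^\mu G}{G}\Bigr)^{M/|\mu|},
\qquad
t:=\sum_\mu\Bigl(\frac{\partial^\mu F}{G}\Bigr)^Mw^{m-|\mu|},
\qquad
\theta:=\frac1{1+t}.
$$
The exponents $M/|\mu|$ are even, so $w$ is bounded above and below by positive multiples of $\delta^{-M}$. Hence $1+t$ is bounded above and below by positive multiples of $\Psi^M$. Thus $h:=\theta F/G$ is a regular function on $\Omega$, and $\theta$ satisfies the stated bounds.

Say that a smooth function $u$ on $\Omega$ is {\it controlled by} a positive function $V$ if $|\partial^\lambda u|\leq C_\lambda V\delta^{-|\lambda|}$ for every $\lambda$, with constants $C_\lambda$. This notion is compatible with sums and products. If $u$ is controlled by $V$ and $|u|/V$ is bounded away from $0$, then $1/u$ is controlled by $1/V$.

By the definitions of $\delta$ and $\Psi$, the function $\partial^\mu G$ is controlled by $|G|\,\delta^{-|\mu|}$ and $\partial^\mu F$ is controlled by $|G|\,\Psi\delta^{m-|\mu|}$. It follows in turn that $1/G$ is controlled by $1/|G|$, that $w^{\pm1}$ is controlled by $\delta^{\mp M}$, and that $1+t$ is controlled by $\Psi^M$. So $h$ is controlled by $\Psi^{1-M}\delta^m\leq\delta^m$.

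If $Z:=(G=0)$ is empty, we are done. Otherwise, Taylor's formula shows that $G$ has no zero within distance $c_1\delta(x)$ of $x$, for some constant $c_1>0$. Therefore
$$
|\partial^\lambda h(x)|\leq C\cdot\dist(x,Z)^{m-|\lambda|}\qtq{for}x\in\Omega\qtq{and}|\lambda|\leq m.
$$
Hence the extension of $h$ by $0$ is of class $C^{m-1}$, and its derivatives of order $\leq m-1$ vanish on $Z$. Those of order $m-1$ are Lipschitz. Indeed, on a segment that misses $Z$ we use the estimate for $|\lambda|=m$, and on a segment that meets $Z$ we use the estimate for $|\lambda|=m-1$ at both endpoints. \qed

\medskip

In the rest of the proof it is convenient to work with infinitesimals.

\begin{notn}\label{inf.notn}
Let $R\supset\RR$ be a real closed field. Semialgebraic sets and functions defined over $\RR$ extend to $R$, and first order statements about them remain true \cite[Chap.5]{bcr}. Polynomials always have real coefficients. We use the following form of the compactness of the real spectrum \cite[Chap.7]{bcr}.
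\begin{enumerate}
\item[(C)] If a family of semialgebraic subsets of $\RR^N$ covers $R^N$ for every such $R$, then finitely many of its members cover $\RR^N$.
\end{enumerate}
(If not, the complements lie in an ultrafilter on $\RR^N$. The corresponding ultrapower $R$ of $\RR$ then has a point of $R^N$ that lies in none of the sets.)

For $u,v\in R$, write $u\lesssim v$ if $|u|\leq C|v|$ for some real $C$. Write $u\asymp v$ if $u\lesssim v\lesssim u$, and $u\ll v$ if $v\neq 0$ and $u/v$ is infinitesimal. An element $u\lesssim 1$ is called {\it finite}. It is infinitely close to a unique real number, its {\it standard part}.

Fix a point $a\in R^n$ and a positive $r\in R$, called the {\it scale}. For a polynomial $P$ set
$$
\|P\|:=\max_\mu|\partial^\mu P(a)|\,r^{|\mu|}.
$$
If $P\neq 0$, its {\it initial form} $\bar P\in\RR[\xi_1,\dots,\xi_n]$ is obtained by taking the standard parts of the coefficients of $P(a+r\xi)/\|P\|$. It is not zero. If $y=a+r\eta$ and the coordinates of $\eta$ are finite, we let $\bar y\in\RR^n$ be the standard part of $\eta$. The following are clear from the definitions.
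\begin{enumerate}
\item $\|PQ\|\asymp\|P\|\cdot\|Q\|$, and the initial form of $PQ$ is a positive multiple of $\bar P\bar Q$.
\item $\|\partial^\mu P\|\lesssim\|P\|\,r^{-|\mu|}$. If $\partial^\mu\bar P\neq 0$, then $\|\partial^\mu P\|\asymp\|P\|\,r^{-|\mu|}$ and the initial form of $\partial^\mu P$ is a positive multiple of $\partial^\mu\bar P$.
\item $P(y)/\|P\|$ is finite and has standard part $\bar P(\bar y)$.
\end{enumerate}
\end{notn}

\begin{lem}\label{init.lem}
With this notation, assume that $\|F\|\lesssim r^m\|G\|$ and that $\bar G$ is nonconstant. Then there is an $h\in\cA_m$ that has the sign of $FG$ at every point of $R^n$, and such that $h(y)\asymp F(y)/G(y)$ whenever $\bar y$ is defined and $\bar G(\bar y)\neq 0$.
\end{lem}

Proof. Take $h$ as in Lemma \ref{damp.lem}. At such a point $y$ we have $G(y)\asymp\|G\|$ and $\partial^\mu G(y)\lesssim\|G\|\,r^{-|\mu|}$. Since $\bar G$ is nonconstant, $\partial^\mu\bar G(\bar y)\neq 0$ for some $\mu\neq 0$. Thus $\delta(y)\asymp r$. Now $\|F\|\lesssim r^m\|G\|$ gives $\Psi(y)\asymp 1$, hence $\theta(y)\asymp 1$. \qed

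\medskip

Write $x=(x',x_n)$ and $P^{(j)}:=\partial^jP/\partial x_n^j$. We say that the last direction is {\it regular} for $P$ at $a\in R^n$ if
$$
\partial^\mu P(a)\lesssim P^{(|\mu|)}(a)\qtq{for every}\mu.
$$
This is a pointwise variant of the regular projections of \cite{par}. It implies that the last direction is regular at $a$ for every $P^{(j)}$. It also implies that, at every scale, restricting $\bar P$ to the $\xi_n$-axis does not lower its degree.

Given $P$ and finitely many points, we can achieve regularity at all of them by a real orthogonal change of coordinates. To see this, take each nonzero homogeneous part of the Taylor expansion of $P$ at each of the points, divide it by a coefficient of largest absolute value, and pass to standard parts. We get finitely many nonzero real forms, and we choose the last axis outside their zero sets.

The next lemma is the main step. It separates two points that lie almost vertically above each other. As in \cite{mahe1}, we start by passing to a derivative, in the manner of Thom's lemma.

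\begin{lem}\label{vert.lem}
Let $a,b\in R^n$ and assume that $|a'-b'|\ll D:=|a-b|$. Let $P$ be a polynomial that has different signs at $a$ and $b$, and for which the last direction is regular at $a$. Then there is an $h\in\cA_m$ such that
$$
h(a)h(b)\leq 0\qtq{and}\max\bigl(|h(a)|,|h(b)|\bigr)\geq D^m.
$$
\end{lem}

Proof. We may multiply $h$ by a real constant, so it is enough to get $D^m\lesssim h$ at $a$ or at $b$. Replacing $P$ by the last $P^{(j)}$ that has different signs at $a$ and $b$, we may assume that
$$
\mbox{$P^{(j)}$ has the same sign at $a$ and at $b$ for every $j\geq 1$.}
\eqno{(\ref{vert.lem}.1)}
$$
Take initial forms at $a$ with scale $D$. After changing the sign of $x_n$ if necessary, $\bar a=0$ and $\bar b=(0,\dots,0,1)$. Set $p(t):=\bar P(0,\dots,0,t)$ and $k:=\deg p=\deg\bar P$. Since $P$ has different signs at $a$ and $b$, we have $k\geq 1$. The polynomial $Q:=P^{(k)}$ has constant initial form, so
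$$
Q(a)\asymp Q(b)\asymp\|Q\|\asymp\|P\|\,D^{-k}.
$$

\medskip

{\it Case 1: $k\geq 2$.} By (\ref{vert.lem}.1), $p^{(j)}(0)\,p^{(j)}(1)\geq 0$ for $1\leq j\leq k$. If $p^{(j+1)}$ has no zero in $(0,1)$, then $p^{(j)}$ is strictly monotone on $[0,1]$. By descending induction on $j$, none of $p^{(k)},\dots,p'$ has a zero in $(0,1)$. In particular $p$ does not vanish at both $0$ and $1$.

Set $T:=P^{(k-1)}$. Then $\|T\|\asymp\|Q\|D$, and $\bar T$ has degree $1$ and a single zero $\tau$ on the $\xi_n$-axis. We claim that there are a polynomial $P_1$ and a point $y\in\{a,b\}$ such that
$$
P_1(a)P_1(b)\leq 0,\qquad P_1(y)\asymp\|P_1\|\asymp\|Q\|^kD^k\qtq{and}\bar T(\bar y)\neq 0.
$$
If $p(e)\neq 0$ for some $e\in\{0,1\}$ different from $\tau$, we take $P_1:=PQ^{k-1}$ and let $y$ be the point corresponding to $e$. Otherwise $\tau\in\{0,1\}$, $p(\tau)\neq 0$ and $p(1-\tau)=0$. In this case we take
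$$
P_1:=PQ^{k-1}\pm T^k
$$
and let $y$ be the point corresponding to $1-\tau$. Both summands have norm $\asymp\|Q\|^kD^k$. At $y$ the second summand has this size and the first is negligible, while at the other point their roles are reversed. So one of the two choices of sign works.

Apply Lemma \ref{init.lem} to $F:=P_1T^m$ and $G:=Q^mT^k$. Here $\|F\|\asymp D^m\|G\|$, the initial form $\bar G$ is nonconstant, and $\bar G(\bar y)\neq 0$. We get an $h$ with $h(y)\asymp D^m$. It has the sign of $P_1T^{m+k}Q^m$, so $h(a)h(b)\leq 0$ by (\ref{vert.lem}.1).

\medskip

{\it Case 2: $k=1$.} Set $\sigma:=P/Q$. Then $\sigma(a)\sigma(b)\leq 0$. We have $\sigma\lesssim D$ at both points and $\sigma\asymp D$ at one of them at least. If $Q$ is a constant polynomial, then $h:=\sigma+\sigma^{2m+1}$ works, since $|h|\geq|\sigma|^m$.

Otherwise we pass to the scale at which $Q$ starts to vary, namely
$$
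r:=\Bigl(\max_{\mu\neq 0}\bigl|\partial^\mu Q(a)/Q(a)\bigr|^{1/|\mu|}\Bigr)^{-1}.
$$
Since $Q$ has constant initial form at scale $D$, we have $D\ll r$. From now on, norms and initial forms are taken at $a$ with scale $r$. Thus $\bar a=\bar b=0$ and $\|Q\|=|Q(a)|$. The initial form $\bar Q$ has degree $l\geq 1$ and $\bar Q(0)\neq 0$. By regularity, and since $P(a)\lesssim D\,Q(a)$, we also have $\|P\|\lesssim r\|Q\|$.

Set $T:=Q^{(l-1)}=P^{(l)}$, $S:=Q^{(l)}$ and $\rho:=T/S$. By regularity $\bar S$ is constant, so $S(a)\asymp S(b)\asymp\|S\|$ and $\|T\|\asymp r\|S\|$. In the Taylor expansion of $T(b)-T(a)$ at $a$, the term $S(a)(b_n-a_n)$ is $\asymp\|S\|D$. The other linear terms are $\lesssim\|S\|\,|a'-b'|$, and the higher terms are $\lesssim\|S\|D^2/r$. Thus $T(b)-T(a)\asymp\|S\|D$, and so $D\lesssim\rho$ at one of the two points at least. By (\ref{vert.lem}.1), $\rho$ has the same nonzero sign at both.

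If $D\lesssim\sigma$ and $D\lesssim\rho$ hold at the same point, set
$$
u:=\sigma\rho^{m-1}.
$$
If not, then $\rho\ll D\lesssim\sigma$ at one point and $\sigma\ll D\lesssim\rho$ at the other, and we set
$$
u:=(\rho^2-\sigma^2)\rho^{m-2}.
$$
In both cases $u(a)u(b)\leq 0$, and $D^m\lesssim u$ at one of the points.

Write $u=F/G$ with $G:=(QS)^m$. Then $F$ is a form of degree $m$ in the polynomials $PS$ and $TQ$, whose norms are $\lesssim r\|QS\|$. Hence $\|F\|\lesssim r^m\|G\|$. Moreover $\bar G$ is nonconstant and $\bar G(0)\neq 0$. Lemma \ref{init.lem} gives an $h$ that has the same sign as $u$ and satisfies $h\asymp u$, both at $a$ and at $b$. \qed

\medskip

Proof of Proposition \ref{sep.prop}. Let $a\in A(R)$ and $b\in B(R)$. Say that $h\in\cA_m$ is {\it good} for $(a,b)$ if $h(a)h(b)\leq 0$ and
$$
\dist(a,B)^m\leq|h(a)|\qtq{or}\dist(b,A)^m\leq|h(b)|.
$$
By (C), and since we may replace $h$ by $-h$, it is enough to show that a good $h$ exists for every $R$, $a$ and $b$. We prove this for all $A$ and $B$ by induction on $n$.

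If $a\in B(R)$, then $h=0$ is good. This covers the case $n=0$. Otherwise, one of the polynomials defining $B$, call it $P$, has different signs at $a$ and $b$. Choose orthogonal coordinates such that the last direction is regular for $P$ at $a$ and at $b$. Then there is a real $C_0$ such that $a$ and $b$ are $R$-points of the semialgebraic set
$$
Y:=\bigl\{x:\ |\partial^\mu P(x)|\leq C_0\,|P^{(|\mu|)}(x)|\ \mbox{ for every }\mu\bigr\}.
$$

Lemma \ref{vert.lem} and (C) give a real $C$ and a finite set $\cH_0\subset\cA_m$ with the following property. If $x\in Y$ and $P$ has different signs at $x$ and $y$, then either
$$
|x-y|\leq C\,|x'-y'|,
\eqno{(\ref{sep.prop}.1)}
$$
or some $h\in\cH_0$ satisfies
$$
h(x)h(y)\leq 0\qtq{and}\max\bigl(|h(x)|,|h(y)|\bigr)\geq|x-y|^m.
\eqno{(\ref{sep.prop}.2)}
$$
This is a first order statement, so it also holds over $R$.

We may assume that no member of $\cH_0$ is good for $(a,b)$. In particular, the conditions below do not single out anything but finitely many signs and truth values. Let $B_1$ be the set of those $y\in B$ such that
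\begin{enumerate}
\item[(i)] $P$ and each $h\in\cH_0$ have the same sign at $y$ as at $b$, and
\item[(ii)] for each $h\in\cH_0$, the inequality $\dist(y,A)^m\leq|h(y)|$ holds iff the inequality $\dist(b,A)^m\leq|h(b)|$ holds.
\end{enumerate}
Then $B_1$ is a semialgebraic set defined over $\RR$, and $b\in B_1(R)$. Define $A_1\subset A$ in the same way, with the roles of $(a,A)$ and $(b,B)$ exchanged.

Let $y\in B_1(R)$. We claim that (\ref{sep.prop}.1) holds for the pair $(a,y)$. If not, some $h\in\cH_0$ satisfies (\ref{sep.prop}.2) for this pair. By (i), $h(a)h(b)\leq 0$. If $|h(a)|\geq|a-y|^m$, then $|h(a)|\geq\dist(a,B)^m$. If $|h(y)|\geq|a-y|^m$, then $|h(y)|\geq\dist(y,A)^m$, hence $|h(b)|\geq\dist(b,A)^m$ by (ii). In both cases $h$ is good for $(a,b)$, a contradiction.

Let $A_1',B_1'\subset\RR^{n-1}$ be the projections of $A_1,B_1$. The claim and its symmetric counterpart show that
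$$
\dist(a,B)\leq C\cdot\dist(a',B_1')\qtq{and}\dist(b,A)\leq C\cdot\dist(b',A_1').
$$
By induction, there is a function $h_1$ on $\RR^{n-1}$ that is good for $(a',b')$ with respect to $A_1'$ and $B_1'$. Then $h(x):=C^mh_1(x')$ is good for $(a,b)$. \qed

\medskip

The alternative in Proposition \ref{sep.prop} cannot be avoided: one is not free to choose the point at which $h$ is large.

\begin{exmp}
Let $m=2$ and consider the arcs
$$
A:=(y=x^{7/4},\ 0<x<1)\qtq{and}B:=(y=x^{4/3},\ 0<x<1).
$$
Along $A$, the function $\dist(\,\cdot\,,B)^2$ has order $8/3$ in $x$. Assume that $h\in\cA_2$ is at least this large along $A$ near the origin. Write $h=h_0(x)+h_1(x)y+O(y^2)$. The functions $h_0,h_1$ are restrictions of continuous rational functions to a line, hence they are rational \cite{kn}. Let $j_0,j_1$ be their orders at $0$, which are integers or $\infty$.

If $h_0$ is the leading term along $A$, then $j_0\leq 2$ and $j_0\leq j_1+1$. If $h_1y$ is the leading term along $A$, then $j_1=0$ and $j_0\geq 2$. In both cases the same term leads along $B$. So $h$ is positive along $B$ near the origin, and it does not separate $A$ from $B$.
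\end{exmp}

\section{Closed semialgebraic sets}

The proof of Theorem \ref{main.thm} uses straight segments, and Example \ref{sing.exmp} shows that its conclusion fails on singular varieties. If we ask only for continuity, we can replace the segments by the \L{}ojasiewicz inequality. The pieces can then be arbitrary continuous rational functions, which by Example \ref{pole.exmp} is as far as one can go.

\begin{thm}\label{closed.thm}
Let $X\subset\RR^n$ be a closed semialgebraic set and $f:X\to\RR$ a continuous function. Assume that $X$ is a finite union of semialgebraic sets on each of which $f$ agrees with a continuous rational function $f_i$ on $\RR^n$. Then $f$ is the restriction to $X$ of a max-min of continuous rational functions on $\RR^n$.
\end{thm}

Proof. The sets $S_i:=\{x\in X:f(x)=f_i(x)\}$ are closed and semialgebraic. Fix $i,j$ and set $g:=f_i-f_j$. By Lemma \ref{two.lem}, we need a finite supply of continuous rational functions $h$ such that, for any $a\in S_i$ and $b\in S_j$, one of them satisfies $h(a)\geq f_i(a)$ and $h(b)\leq f_j(b)$. If $g(a)\leq 0$ we take $h=f_j$, and if $g(b)\leq 0$ we take $h=f_i$. So assume that $g(a)>0$ and $g(b)>0$. We look for $h$ in the form $f_j+H$, where
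$$
H(a)\geq g(a)\qtq{and}H(b)\leq 0.
$$

By the finiteness theorem \cite[Sec.2.7]{bcr}, the open set $\RR^n\setminus S_j$ can be written as a finite union of finite intersections $\bigcup_k\bigcap_l(s_{kl}>0)$, where the $s_{kl}$ are polynomials. The function $\phi:=\max\bigl(0,\max_k\min_ls_{kl}\bigr)$ has zero set $S_j$, and $g$ vanishes on $S_i\cap S_j$. By the \L{}ojasiewicz inequality on the closed set $S_i$ \cite[2.6.2 and 2.6.6]{bcr}, there are positive integers $C,N,N'$ such that
$$
|g|^N\leq C(1+|x|^2)^{N'}\phi\qtq{on}S_i.
$$
We absorb the factor $C(1+|x|^2)^{N'}$ into the $s_{kl}$. Then there is a $k$ such that $s_{kl}(a)\geq g(a)^N$ for every $l$. For this $k$ there is an $l$ such that $s:=s_{kl}$ satisfies $s(b)\leq 0$.

If $s(a)\geq g(a)$, take $H:=s$. Otherwise $g(a)<1$ and $s(a)=g(a)^\kappa$ for some real $\kappa$ with $1<\kappa\leq N$. If the fractional part of $\kappa$ is at least $1/2$, set $u:=s/g^e$ with $e:=\lfloor\kappa\rfloor$. If not, set $u:=g^e/s$ with $e:=\lfloor\kappa\rfloor+1$. In both cases
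$$
g(a)\leq u(a)\leq g(a)^{1/2}.
$$
Now take $H:=2ug^2/(g^2+u^4)$. Explicitly,
$$
H=\frac{2s\,g^{3e+2}}{g^{4e+2}+s^4}\qtq{or}H=\frac{2s^3g^{e+2}}{s^4g^2+g^{4e}}.
$$
This is continuous where $g\neq 0$. By considering the cases $|u|\leq|g|^{1/2}$ and $|u|\geq|g|^{1/2}$, we see that $|H|\leq 2|g|^{1/2}$. So $H$ extends by $0$ to a continuous rational function on $\RR^n$. We have $H(a)\geq u(a)\geq g(a)$ because $u(a)^4\leq g(a)^2$, and $H(b)\leq 0$ because $g(b)>0\geq s(b)$. There are only finitely many choices for $s$ and $e$, hence for $H$. \qed

\medskip

On a real algebraic set $X\subset\RR^n$ the result can be stated intrinsically. A continuous function on $X$ is {\it hereditarily rational} if its restriction to every irreducible subvariety is regular on a dense Zariski open subset. By \cite{kn}, these functions are exactly the restrictions to $X$ of the continuous rational functions on $\RR^n$. Hence, however singular $X$ may be, a continuous function on $X$ that agrees with hereditarily rational functions on finitely many semialgebraic pieces is a max-min of hereditarily rational functions.

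\begin{thebibliography}{LMSS12}

\bibitem[BCR98]{bcr}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[Bil26]{bil}
M.~Bilski, \emph{On piecewise-regular and quasirational functions}, arXiv:2611.15034, 2026.

\bibitem[BP56]{bp}
G.~Birkhoff and R.~S.~Pierce, \emph{Lattice-ordered rings}, An. Acad. Brasil. Ci. \textbf{28} (1956), 41--69.

\bibitem[Del87]{del}
C.~N.~Delzell, \emph{Suprema of infima of rational functions}, manuscript, 1987.

\bibitem[FHMM16]{fhmm}
G.~Fichou, J.~Huisman, F.~Mangolte and J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. \textbf{718} (2016), 103--151.

\bibitem[HI62]{hi}
M.~Henriksen and J.~R.~Isbell, \emph{Lattice-ordered rings and function rings}, Pacific J. Math. \textbf{12} (1962), 533--565.

\bibitem[H\"or83]{hor}
L.~H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, 1983.

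\bibitem[KN15]{kn}
J.~Koll\'ar and K.~Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. \textbf{279} (2015), 85--97.

\bibitem[LL25]{ll}
Z.~Lai and L.-H.~Lim, \emph{Pierce--Birkhoff conjecture is true for splines}, preprint, 2025.

\bibitem[LLR26]{llr}
Z.~Lai, L.-H.~Lim and J.~Ren, \emph{Pierce--Birkhoff conjecture is false}, arXiv:2609.10420, 2026.

\bibitem[LMSS12]{lmss}
F.~Lucas, J.~Madden, D.~Schaub and M.~Spivakovsky, \emph{Approximate roots of a valuation and the Pierce--Birkhoff conjecture}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 259--342.

\bibitem[Mad89]{mad}
J.~J.~Madden, \emph{Pierce--Birkhoff rings}, Arch. Math. (Basel) \textbf{53} (1989), 565--570.

\bibitem[Mah84]{mahe1}
L.~Mah\'e, \emph{On the Pierce--Birkhoff conjecture}, Rocky Mountain J. Math. \textbf{14} (1984), 983--985.

\bibitem[Mah07]{mahe2}
L.~Mah\'e, \emph{On the Pierce--Birkhoff conjecture in three variables}, J. Pure Appl. Algebra \textbf{211} (2007), 459--470.

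\bibitem[Par88]{par}
A.~Parusi\'nski, \emph{Lipschitz properties of semi-analytic sets}, Ann. Inst. Fourier (Grenoble) \textbf{38} (1988), 189--213.

\end{thebibliography}

\end{document}
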